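\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\epsilon=\varepsilon
\let\phi=\varphi
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\EL}{\exists\mathsf{L}}
\newcommand{\CL}{\mathsf{C}}
\newcommand{\wid}{\mathsf{w}}
\newcommand{\ewid}{\mathsf{w}_{\exists}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\calA}{\mathcal{A}}

\title{The Number of Variables Needed to Detect an Induced Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a pattern graph $F$ on $\ell$ vertices, a sentence with $\ell$ variables can say that a graph has an induced copy of $F$. For some patterns fewer variables suffice. Verbitsky and Zhukovskii (LMCS 2019) proved that $(1/2-o(1))\ell$ variables are always necessary and asked whether this bound can be improved.

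We prove three lower bounds. First, \emph{every} pattern needs $(1-o(1))\ell$ variables in existential logic, even if arbitrary Boolean combinations of existential sentences are allowed. Second, \emph{every} pattern needs $\Omega(\ell)$ variables in logic with counting quantifiers. Hence the Weisfeiler--Leman (WL) dimension of detecting an induced pattern is always $\Theta(\ell)$. Third, \emph{almost every} pattern needs exactly $\ell$ variables in first-order logic, and has WL-dimension at least $\ell-3$. This settles the question asymptotically for existential definitions, and exactly for almost all patterns. It remains open for worst-case patterns when quantifiers may alternate freely.

In each proof we replace the vertices of $F$ by colour classes and flip the adjacencies along an auxiliary graph. A copy of $F$ that does not respect the classes forces the auxiliary graph to contain one of few prescribed subgraphs, and we show that all of these can be avoided.
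\end{abstract}

\section{Introduction}
Deciding whether a graph contains a fixed pattern $F$ as an induced subgraph is a basic problem of algorithmic graph theory. For a pattern with $\ell$ vertices and an input with $n$ vertices, exhaustive search takes time $O(n^\ell)$. Ne\v{s}et\v{r}il and Poljak~\cite{NP85} lowered the exponent to $\omega\ell/3+O(1)$, where $\omega<3$ is the exponent of matrix multiplication.

The logical counterpart of the exponent is the number of variables needed to define the problem. Three logics with a bounded number of variables are particularly closely tied to algorithms.
\begin{itemize}
\item[(I)] A first-order sentence with $k$ variables can be evaluated in time $O(n^k)$, see~\cite{Libkin04}.
\item[(II)] Existential logic with $k$ variables describes the power of the $k$-consistency method for constraint satisfaction~\cite{KV95,KV00}.
\item[(III)] Logic with counting quantifiers and $k+1$ variables distinguishes the same graphs as the $k$-dimensional Weisfeiler--Leman (WL) algorithm~\cite{CFI92}. The WL hierarchy also bounds the power of higher-order graph neural networks~\cite{Morris19}.
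\end{itemize}

Verbitsky and Zhukovskii~\cite{VZ19} studied induced patterns in setting~(I). They found that the paw, a triangle with a pendant edge, can be detected by an existential sentence with only three variables. Zhukovskii, Kudryavtsev, Makarov and Shlychkova~\cite{ZKMS21} later gave, for every $\ell\geq4$, a pattern for which $\ell-1$ variables suffice. In the other direction, it is shown in~\cite{VZ19} that the number of variables is at least the chromatic number of $F$, and is always larger than $\ell/2-2\log_2\ell+2$. Improving the latter bound is posed there as an open problem.

The proof of that bound compares two random graphs. It does not extend to setting~(III), since the $1$-dimensional WL-algorithm already identifies almost all graphs~\cite{BES80}. Arvind, Fuhlbr\"uck, K\"obler and Verbitsky~\cite{AFKV20} studied the detection of subgraphs that need not be induced, mainly in dimensions $1$ and $2$. For induced patterns, Lanzinger and Barcel\'o~\cite{LB24} proved that \emph{counting} the copies requires dimension $\ell-1$. A lower bound for detection needs more, namely two indistinguishable graphs of which one has no copy at all. We address the following question in all three settings: {\it How many variables does it take to detect an induced pattern?}

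\subsection{Patterns and Their Widths}
Throughout, $F$ is a graph with $\ell\geq 2$ vertices. A graph \emph{contains} $F$ if it has an induced subgraph isomorphic to $F$. Otherwise it is \emph{$F$-free}.

We write $\LL^k$ for the logic with $k$ reusable variables, atoms for adjacency and equality, negation, quantifiers, and conjunctions and disjunctions of any size. The logic $\CL^k$ also has the counting quantifiers $\exists^{\geq i}$. The \emph{existential} fragment $\EL^k$ of $\LL^k$ has no universal quantifiers and applies negation only to atoms.

The \emph{width} $\wid(F)$ is the least $k$ such that some sentence of $\LL^k$ holds in exactly the finite graphs that contain $F$. It is called $W^*[F]$ in~\cite{VZ19}, and it is a lower bound on both the number of variables and the quantifier depth of any first-order definition. The \emph{existential width} $\ewid(F)$ is defined in the same way, using Boolean combinations of sentences of $\EL^k$. Thus
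\[\wid(F)\leq\ewid(F)\leq\ell.\]
The \emph{WL-dimension of detecting $F$} is the least $k\geq1$ such that the $k$-dimensional WL-algorithm distinguishes every graph containing $F$ from every $F$-free graph. By~(III), it is at most $\ell-1$.

\subsection{Our Contributions}
Our first theorem determines the existential width of every pattern up to a lower-order term.

\begin{theorem}\label{thm:exist}
If $\ell$ is sufficiently large, then every graph $F$ with $\ell$ vertices satisfies
\[\ewid(F)\geq \Big(1-\frac{25\ln\ln\ell}{\ln\ell}\Big)\ell.\]
\end{theorem}

The second theorem allows counting and arbitrary alternation. It shows that sublinearly many variables cannot even estimate, within a constant factor, how large a part of $F$ is present.

\begin{theorem}\label{thm:count}
For every $\epsilon\in(0,1]$ there is a $\gamma>0$ such that the following holds for all sufficiently large $\ell$. For every graph $F$ with $\ell$ vertices there are graphs $G$ and $H$ with at most $\ell/\gamma$ vertices such that
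\begin{itemize}
\item $G$ and $H$ satisfy the same sentences of $\CL^{\lfloor\gamma\ell\rfloor}$,
\item $G$ contains $F$, and
\item $H$ contains no induced subgraph of $F$ with at least $\epsilon\ell$ vertices.
\end{itemize}
\end{theorem}

For a typical pattern, not a single variable can be saved without counting, and at most two can be saved with it.

\begin{theorem}\label{thm:random}
Let $F$ be a uniformly random graph on $\ell$ labelled vertices. With probability tending to $1$ as $\ell\to\infty$, we have $\wid(F)=\ell$, and the WL-dimension of detecting $F$ is at least $\ell-3$.
\end{theorem}

\paragraph*{Evaluating sentences and local consistency}
Verbitsky and Zhukovskii point out that their bound leaves room for infinitely many patterns on which the running time in~(I) beats the algorithm of Ne\v{s}et\v{r}il and Poljak. By Theorem~\ref{thm:exist}, existential sentences such as the one for the paw cannot achieve this. The proof also applies to the usual constraint formulation of the problem. Here the variables are the vertices of $F$, the values are the vertices of the input graph, and any two variables must get distinct values with the correct adjacency.

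\begin{corollary}\label{cor:consistency}
For every graph $F$ with $\ell$ vertices there is an $F$-free graph on which strong $k$-consistency can be established for $k=(1-o(1))\ell$.
\end{corollary}

\paragraph*{The WL-dimension of detection}
Theorem~\ref{thm:count} shows that detecting an induced pattern needs the same dimension as counting it, up to a constant factor. In particular, each level of the WL hierarchy detects only finitely many induced patterns, and so do graph neural networks of any fixed order.

\begin{corollary}\label{cor:wl}
There is a constant $c>0$ such that, for every graph $F$ with $\ell\geq2$ vertices, the WL-dimension of detecting $F$ lies between $c\ell$ and $\ell-1$.
\end{corollary}

\paragraph*{Techniques}
Lower bounds are easy if the input is coloured by $V(F)$ and each vertex of a copy must have its own colour. The difficulty is to exclude all other copies while knowing nothing about $F$. We flip the adjacencies of a blow-up of $F$ along an auxiliary graph $X$. A copy of $F$ then induces in $X$ a graph that depends only on the colours of its vertices, so there are only $\ell^{O(\ell)}$ graphs to avoid. For Theorems~\ref{thm:exist} and~\ref{thm:count} we choose $X$ with enough structure to exclude the sparse ones, and with enough randomness to exclude the others.

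Several ingredients are known. The counting bounds use the graph of a constraint system due to Feige et al.~\cite{FGLSS96}, and the passage from local consistency to indistinguishability from~\cite{CFI92,ABD09,AD19}. Our random linear systems and the proof of their consistency follow Schoenebeck~\cite{Sch08} and Tulsiani~\cite{Tul09}. The bound $\ell-3$ uses an observation of Joret and Wood~\cite{JW12} on complements of graphs without short cycles. Conditional running time lower bounds for all induced patterns were proved in~\cite{DVW19,MRS21}. Like our proofs, the second of these works starts from instances with a gap.

\subsection{Discussion and Outlook}
We leave three questions open.
\begin{itemize}
\item[(A)] Is $\wid(F)\geq(1-o(1))\ell$ for every $F$? We do not improve the worst-case constant $1/2$ of~\cite{VZ19} for this parameter. The strategy behind Theorem~\ref{thm:exist} does not handle nested quantifier alternation, and the constant in Theorem~\ref{thm:count} is small.
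\item[(B)] Is $\ell-\ewid(F)$ bounded by a constant?
\item[(C)] Which of $\ell-3$, $\ell-2$ and $\ell-1$ is the WL-dimension of detecting a typical pattern?
\end{itemize}

\subsection{Organisation of the Paper}
Section~\ref{sec:prelims} recalls the pebble games and introduces the flipping construction. Sections~\ref{sec:exist} and~\ref{sec:count} treat arbitrary patterns in existential logic and in counting logic, and neither depends on the other. Section~\ref{sec:random} treats typical patterns. The theorems and corollaries are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelims}
Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, and $G(u,v)\in\FF$ for the entries of its adjacency matrix, so $G(u,u)=0$. An \emph{embedding} is an injective map that preserves adjacency and non-adjacency. We write $[n]=\{1,\dots,n\}$.

An event holds \emph{with high probability} if its probability tends to $1$ as $\ell\to\infty$. All asymptotic estimates are uniform in $F$. For a binomial random variable $Z$ with mean $\mu$ and any $\nu\geq\mu$, we use the Chernoff bounds $\Pr[Z\leq\mu/2]\leq e^{-\mu/8}$ and $\Pr[Z\geq2\nu]\leq e^{-\nu/3}$. We also use Hoeffding's bound: the sum of $T$ independent uniform bits is at most $T/4$ with probability at most $e^{-T/8}$.

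\subsection{Pebble Games}
Spoiler and Duplicator play on graphs $G$ and $H$ with $k$ pairs of pebbles. Each round begins with Spoiler picking up a pair. In the \emph{$k$-pebble game}, he puts one pebble of the pair on either graph, and Duplicator puts its partner on the other graph. In the \emph{existential} game from $G$ to $H$, he must always play in $G$. In the \emph{bijective} game, Duplicator announces a bijection $g\colon V(G)\to V(H)$, and Spoiler puts the pair on $v$ and $g(v)$ for a vertex $v$ of his choice. Duplicator wins if she can ensure forever that the pebbles define an isomorphism between induced subgraphs.

\begin{lemma}[\cite{Libkin04,KV95,RW95,Hella96}]\label{lem:games}
If Duplicator wins the $k$-pebble game on $G$ and $H$, then these graphs satisfy the same sentences of $\LL^k$. If she wins the bijective $k$-pebble game, then they satisfy the same sentences of $\CL^k$. If she wins the existential $k$-pebble game from $G$ to $H$, then every sentence of $\EL^k$ that holds in $G$ holds in $H$.
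\end{lemma}

By~(III), if a graph containing $F$ and an $F$-free graph satisfy the same sentences of $\CL^k$, then the WL-dimension of detecting $F$ is at least $k$.

\subsection{Flips and Discrepancy Graphs}
\begin{definition}[$X\oplus F$]
A \emph{coloured graph} is a graph $X$ together with an arbitrary map $\col\colon V(X)\to V(F)$. The uncoloured graph $X\oplus F$ has vertex set $V(X)$ and adjacency matrix
\[(X\oplus F)(y,z)=X(y,z)+F(\col(y),\col(z)).\]
An \emph{independent transversal} of $X$ is an independent set with one vertex of each colour.
\end{definition}

\begin{definition}[Discrepancy Graph]
Let $A\subseteq V(F)$ and $\phi\colon A\to V(F)$. The graph $D_\phi$ has vertex set $A$ and adjacency matrix $D_\phi(a,a')=F(a,a')+F(\phi(a),\phi(a'))$.
\end{definition}

Note that $D_\phi$ does not depend on $X$. Comparing the two definitions gives the following.

\begin{observation}\label{obs:embed}
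Let $X$ be a coloured graph, let $A\subseteq V(F)$, let $f\colon A\to V(X)$, and let $\phi=\col\circ f$. Then $f$ embeds $F[A]$ into $X\oplus F$ if and only if it embeds $D_\phi$ into $X$. In particular, if $X$ has an independent transversal, then $X\oplus F$ contains $F$.
\end{observation}

\begin{observation}\label{obs:partial}
A colour-preserving partial isomorphism between coloured graphs $X$ and $X'$ is also a partial isomorphism between $X\oplus F$ and $X'\oplus F$.
\end{observation}

\section{Lower Bound on the Existential Width}\label{sec:exist}
In this section $F$ is arbitrary and $\ell$ is sufficiently large. We set
\[s=\Big\lceil\frac{12\,\ell\ln\ln\ell}{\ln\ell}\Big\rceil\qquad\text{and}\qquad k=\ell-2s,\]
and we prove the following statement.

\begin{lemma}\label{lem:exist_main}
There is an $F$-free graph $H$ such that Duplicator wins the existential $k$-pebble game from $F$ to $H$.
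\end{lemma}

\subsection{Collision Graphs}
The auxiliary graph superimposes $t$ instances of the pigeonhole principle, each with $N$ holes. Let
\[N=\ell-s,\qquad t=\lceil\ln\ell\rceil,\qquad q=\lceil\ell^2(\ln\ell)^t\rceil,\qquad n=\ell q.\]
For large $\ell$ we have
\begin{equation}\label{eq:params}
\ell/\ln\ell\leq s\leq\ell/4\qquad\text{and}\qquad\ln n\leq2t\ln\ln\ell.
\end{equation}

\begin{definition}[Collision Graph]
The random coloured graph $X$ has vertex set $V(F)\times[q]$, and each vertex is coloured by its first component. Every vertex receives a uniformly random word in $[N]^t$. Every pair of distinct vertices is \emph{muted} with probability $\ell^{-1/4}$. All of these choices are independent. Two distinct vertices \emph{collide} if their words agree in at least one position. The edges of $X$ are the colliding pairs that are not muted.
\end{definition}

\begin{lemma}\label{lem:extension}
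With high probability the following holds. For every $u\in V(F)$ and every set $Y$ of fewer than $k$ vertices of $X$, none of colour $u$, some vertex of colour $u$ collides with no vertex of $Y$.
\end{lemma}
\begin{proof}
Fix $u$ and $Y$ and condition on the words of $Y$. In each position, at least $N-k=s$ letters are not used by $Y$. So the $q$ vertices of colour $u$ avoid all collisions with $Y$ independently, each with probability at least $(s/N)^t\geq(\ln\ell)^{-t}$. The probability that none of them does is at most $\exp(-\ell^2)$. By~\eqref{eq:params}, the number of choices for $u$ and $Y$ is at most $\ell(n+1)^\ell=\exp(o(\ell^2))$.
\end{proof}

\subsection{Excluding All Copies}
\begin{lemma}\label{lem:free}
With high probability, $X\oplus F$ is $F$-free.
\end{lemma}
\begin{proof}
Fix an injective map $f\colon V(F)\to V(X)$ and let $D=D_{\col\circ f}$. The graph $D$ does not depend on the random choices. By Observation~\ref{obs:embed}, we have to bound the probability that $f$ embeds $D$ into $X$.

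\medskip\noindent{\bf Case 1: $e(D)\geq\ell^{3/2}$.} No edge of $D$ may be mapped to a muted pair. So the probability is at most $(1-\ell^{-1/4})^{e(D)}\leq\exp(-\ell^{5/4})$.

\medskip\noindent{\bf Case 2: $e(D)<\ell^{3/2}$.} Obtain $P$ from $D$ by adding all pairs that $f$ maps to muted pairs. The expected number of such pairs is at most $\ell^{7/4}/2$. Hence $e(P)\leq2\ell^{7/4}$, except with probability at most $\exp(-\ell^{7/4}/6)$. Condition on a choice of the muted pairs for which this bound holds. The words are still independent and uniform.

Suppose that $f$ embeds $D$ into $X$. A colliding pair is either muted or an edge of $X$. So whenever $f(a)$ and $f(a')$ collide, $\{a,a'\}$ is an edge of $P$. Now fix a position $j\in[t]$, and partition $V(F)$ according to the $j$-th letters of the images. There are at most $N=\ell-s$ parts, and each is a clique of $P$. Therefore $P$ has a forest with $s$ edges, each of which joins two vertices with the same $j$-th letter.

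A fixed forest with $s$ edges has this property with probability $N^{-s}$. Since $sN\geq\ell^2/(2\ln\ell)$, the probability that some forest in $P$ has it is at most
\[\binom{e(P)}{s}N^{-s}\leq\Big(\frac{2e\,\ell^{7/4}}{sN}\Big)^s\leq\ell^{-s/5}.\]
The $t$ positions are independent. So the conditional probability that $f$ embeds $D$ into $X$ is at most $\ell^{-st/5}\leq\exp(-\tfrac{12}{5}\ell t\ln\ln\ell)$.

\medskip
As $\ell t\ln\ln\ell=o(\ell^{5/4})$, in both cases the probability is at most $2\exp(-\tfrac{12}{5}\ell t\ln\ln\ell)$. By~\eqref{eq:params}, there are at most $n^\ell\leq\exp(2\ell t\ln\ln\ell)$ maps $f$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist_main}]
Fix $X$ satisfying the conclusions of Lemmas~\ref{lem:extension} and~\ref{lem:free}, and let $H=X\oplus F$. Duplicator always answers a vertex $u$ of $F$ by a vertex of colour $u$. If $u$ carries another pebble, she repeats her answer for that pebble. Otherwise her at most $k-1$ current answers have colours different from $u$, and by Lemma~\ref{lem:extension} she can choose a vertex that collides with none of them. Her answers thus always form an independent set of $X$. Two of them are therefore adjacent in $H$ exactly if their colours are adjacent in $F$.
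\end{proof}

\section{Lower Bound on the WL-Dimension}\label{sec:count}
To handle counting and alternation, we need two auxiliary graphs that are locally isomorphic. We obtain them from systems of linear equations.

\subsection{Affine Systems}\label{sec:affine}
\begin{definition}[Affine System, $X_b$ and $X_0$]
An \emph{affine system} consists of a finite set $Z$ of \emph{unknowns} and, for every $u\in V(F)$, a \emph{scope} $S_u\subseteq Z$, a subspace $C_u\subseteq\FF^{S_u}$ and a \emph{shift} $b_u\in\FF^{S_u}$. For $U\subseteq V(F)$ we write $S(U)=\bigcup_{u\in U}S_u$.

The coloured graph $X_b$ has a vertex $(u,x)$ of colour $u$ for every $u\in V(F)$ and $x\in C_u+b_u$. Vertices $(u,x)$ and $(u',x')$ are adjacent if $u\neq u'$ and $x$ and $x'$ differ on some unknown in $S_u\cap S_{u'}$. The coloured graph $X_0$ is defined in the same way, with all shifts replaced by $0$.
\end{definition}

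The vertices $(u,0)$ form an independent transversal of $X_0$, so $X_0\oplus F$ contains $F$.

\begin{definition}[Consistency]
An affine system is \emph{$k$-consistent} if there are sets $\calA_U\subseteq\FF^{S(U)}$, one for each $U\subseteq V(F)$ with $|U|\leq k$, that satisfy the following conditions.
\begin{itemize}
\item[(K1)] $\calA_\emptyset$ contains the empty assignment.
\item[(K2)] If $\alpha\in\calA_U$ and $u\in U$, then $\alpha|_{S_u}\in C_u+b_u$.
\item[(K3)] If $U\subseteq U'$, then $\calA_U$ is the set of restrictions to $S(U)$ of the members of $\calA_{U'}$.
\end{itemize}
\end{definition}

The next lemma adapts an argument of Atserias and Dawar~\cite{AD19} to our graphs.

\begin{lemma}\label{lem:bijective}
If an affine system is $k$-consistent, then $X_0\oplus F$ and $X_b\oplus F$ satisfy the same sentences of $\CL^k$.
\end{lemma}
\begin{proof}
We give a strategy for the bijective game. Let $U$ be the set of pebbled colours. Duplicator maintains an $\alpha\in\calA_U$ such that every pebble on a vertex $(u,x)$ of $X_0$ has its partner on $(u,x+\alpha|_{S_u})$. She can start by (K1). Adding $\alpha$ does not change whether two assignments differ on a common unknown. So the pebbles define a colour-preserving partial isomorphism from $X_0$ to $X_b$, which suffices by Observation~\ref{obs:partial}.

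When Spoiler picks up a pair, Duplicator updates $U$ and restricts $\alpha$ accordingly. Now $|U|<k$. For each $w\in V(F)$ she uses (K3) to extend $\alpha$ to some $\alpha_w\in\calA_{U\cup\{w\}}$. She announces the map $(w,x)\mapsto(w,x+\alpha_w|_{S_w})$, which is a bijection by (K2). If Spoiler pebbles a vertex of colour $w$, she continues with $\alpha_w$.
\end{proof}

\subsection{A Random System}\label{sec:system}
Fix $\epsilon\in(0,1]$. Choose $d$ so large that $r=2^d-1$ satisfies
\begin{equation}\label{eq:r}
r\geq24\qquad\text{and}\qquad\frac{2e(r+1)^2}{\epsilon}\,e^{-r/8}\leq\frac12.
\end{equation}
Let $\ell$ be sufficiently large, let $q=\lceil\epsilon\ell/(r+1)\rceil$, and let $Z$ be a set of $q$ unknowns.

Every $u\in V(F)$ has $r$ \emph{slots}, indexed by the non-zero vectors of $\FF^d$. We fill them with $r$ distinct unknowns, chosen uniformly at random, and these form $S_u$. The space $C_u$ consists of the linear functions $\FF^d\to\FF$, read as assignments to $S_u$ through the slots. The shift $b_u$ is uniformly random. All of these choices are independent.

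We have $|C_u|=r+1$. Moreover, every non-zero vector in the orthogonal complement $C_u^\perp$ has Hamming weight at least $3$, because its support corresponds to a non-empty set of non-zero vectors with sum zero.

We will twice use the following estimate. Reveal $T$ slots in a fixed order. Suppose that each slot has a \emph{target}, a set of at most $h\leq q/2$ unknowns determined by the earlier slots. Given the earlier slots, each slot is uniform over at least $q-r\geq q/2$ unknowns. A union bound over sets of slots gives
\begin{equation}\label{eq:slots}
\Pr[\text{at least $j$ slots lie in their targets}]\leq2^T(2h/q)^j.
\end{equation}

\begin{lemma}\label{lem:properties}
There is an $\eta>0$, depending only on $\epsilon$, such that the following statements hold with high probability.
\begin{itemize}
\item[(R1)] Every $U\subseteq V(F)$ with $|U|\leq\eta\ell$ satisfies $|S(U)|\geq(r-5/4)|U|$.
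\item[(R2)] Every unknown lies in at most $\ell^{1/4}$ scopes.
\item[(R3)] For every $U\subseteq V(F)$ with $|U|=q$, every choice of $x_u\in C_u+b_u$ for $u\in U$, and every $\sigma\in\FF^Z$, there are at least $rq/4$ pairs $(u,z)$ with $u\in U$, $z\in S_u$ and $x_u(z)\neq\sigma(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
If a set of size $j$ violates (R1), then at least $5j/4$ of its $rj$ slots repeat an earlier unknown. If $\eta$ is small enough, then $rj\leq q/2$. By~\eqref{eq:slots}, such a set then exists with probability at most
\[(e\ell/j)^j\,2^{rj}\,(2rj/q)^{5j/4}\leq\big(K(j/\ell)^{1/4}\big)^j,\]
where $K$ depends only on $\epsilon$. Choose $\eta$ such that also $K\eta^{1/4}\leq1/2$. Then the bound is at most $2^{-j}$ for $j\leq\eta\ell$, and it tends to $0$ for each fixed $j$. So its sum over $1\leq j\leq\eta\ell$ tends to $0$.

For (R2), the number of scopes containing a given unknown is binomial with mean $\mu=r\ell/q=O(1)$. It is at least $j$ with probability at most $\mu^j/j!$, which is $o(1/q)$ for $j=\lceil\ell^{1/4}\rceil$.

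For (R3), condition on the slots and write $x_u=c_u+b_u$ with $c_u\in C_u$. For fixed $U$, $(c_u)_{u\in U}$ and $\sigma$, the number of disagreements is a sum of $rq$ independent uniform bits. There are at most $(e(r+1)/\epsilon)^q$ choices for $U$, $(r+1)^q$ for the $c_u$, and $2^q$ for $\sigma$. By Hoeffding's bound and~\eqref{eq:r}, (R3) fails with probability at most $2^{-q}$.
\end{proof}

\begin{lemma}\label{lem:consistent}
If (R1) holds, then the system is $k$-consistent for $k=\lfloor\eta\ell/(4r)\rfloor$.
\end{lemma}
\begin{proof}
For $S\subseteq Z$ we regard $\FF^S$ as a subspace of $\FF^Z$. Consider a family $y=(y_u)_{u\in V(F)}$ with $y_u\in C_u^\perp$. Let $\|y\|$ be the number of its non-zero members, and let
\[\partial y=\sum_u y_u\in\FF^Z\qquad\text{and}\qquad\beta(y)=\sum_u\langle y_u,b_u\rangle\in\FF.\]

\noindent{\bf Claim.} If $\|y\|\leq\eta\ell$, then $\partial y$ has Hamming weight at least $\|y\|/2$.

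Let $W=\{u\mid y_u\neq0\}$. For $z\in S(W)$, let $d_z\geq 1$ be the number of $u\in W$ with $z\in S_u$, and let $g_z\leq d_z$ be the number of those with $y_u(z)=1$. Then $\sum_z g_z\geq3|W|$. By (R1), $\sum_z(d_z-1)=r|W|-|S(W)|\leq5|W|/4$. The quantity $g_z-2(d_z-1)$ is at most $1$, and it is positive only if $g_z=1$. So the number of $z$ with $g_z=1$ is at least $3|W|-5|W|/2$, which proves the claim.

\medskip
Let $|U|\leq k$, so that $|S(U)|\leq\eta\ell/4$. Let $Y_U$ be the set of all $y$ with $\|y\|\leq\eta\ell$ and $\partial y\in\FF^{S(U)}$. By the claim, every $y\in Y_U$ has $\|y\|\leq\eta\ell/2$. Hence $Y_U$ is closed under addition and is a vector space. Again by the claim, $\partial$ is injective on $Y_U$. Define
\[\calA_U=\{\alpha\in\FF^{S(U)}\mid\langle\alpha,\partial y\rangle=\beta(y)\text{ for all }y\in Y_U\}.\]
\begin{itemize}
\item[(K1)] This holds because $Y_\emptyset=\{0\}$.
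\item[(K2)] Let $u\in U$. Every family whose only non-zero member is $y_u$ lies in $Y_U$. So $\alpha|_{S_u}+b_u$ is orthogonal to $C_u^\perp$, and thus lies in $C_u$.
\item[(K3)] Let $U\subseteq U'$. Since $Y_U\subseteq Y_{U'}$, members of $\calA_{U'}$ restrict to members of $\calA_U$. Conversely, let $\alpha\in\calA_U$. Consider the linear functional $\langle\alpha,\cdot\rangle$ on $\FF^{S(U)}$ and the linear functional $\partial y\mapsto\beta(y)$ on $\partial Y_{U'}$. The latter is well defined since $\partial$ is injective on $Y_{U'}$. The two domains intersect in $\partial Y_U$, where the functionals agree. So they have a common linear extension to $\FF^{S(U')}$. Writing it as $\langle\alpha',\cdot\rangle$ gives an $\alpha'\in\calA_{U'}$ that extends $\alpha$.\qedhere
\end{itemize}
\end{proof}

\subsection{Excluding All Large Parts of the Pattern}
\begin{lemma}\label{lem:nopart}
With high probability, no induced subgraph of $F$ with at least $\epsilon\ell$ vertices embeds into $X_b\oplus F$.
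\end{lemma}
\begin{proof}
Fix a linear order on $V(F)$. A \emph{candidate} is an injective map $\phi\colon A\to V(F)$, where $A\subseteq V(F)$ and $|A|=q$, such that $D_\phi$ has maximum degree at most $r\ell^{1/4}$. The set of candidates depends on $F$ but not on the random system, and it has at most $\ell^{2q}$ elements.

Given a candidate $\phi$, reveal the slots of the colours $\phi(a)$ in the order of $a\in A$. The target of a slot of $\phi(a)$ is the union of the scopes $S_{\phi(a')}$ over all neighbours $a'<a$ of $a$ in $D_\phi$. It has size at most $r^2\ell^{1/4}$. Call $\phi$ \emph{dangerous} if at least $rq/4$ of these $rq$ slots lie in their targets. By~\eqref{eq:slots} and $q=\Theta(\ell)$, this has probability at most
\[2^{rq}\Big(\frac{2r^2\ell^{1/4}}{q}\Big)^{rq/4}=\Big(\frac{32r^2\ell^{1/4}}{q}\Big)^{rq/4}\leq\ell^{-rq/8}\leq\ell^{-3q}.\]
So with high probability no candidate is dangerous, and (R2) and (R3) hold. We show that these conditions imply the conclusion of the lemma.

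Suppose that $f$ embeds an induced subgraph of $F$ with at least $\epsilon\ell$ vertices into $X_b\oplus F$. Each colour has $r+1$ vertices, so the image meets at least $q$ colours. Restrict $f$ to a set $A$ of size $q$ on which $\phi=\col\circ f$ is injective, and write $f(a)=(\phi(a),x_a)$. By Observation~\ref{obs:embed}, $f$ embeds $D_\phi$ into $X_b$. Adjacent vertices of $X_b$ have intersecting scopes, so (R2) shows that $\phi$ is a candidate.

Define $\sigma\in\FF^Z$ by $\sigma(z)=x_{a'}(z)$, where $a'$ is the first element of $A$ with $z\in S_{\phi(a')}$, and by $\sigma(z)=0$ if there is no such element. Suppose that $z\in S_{\phi(a)}$ and $x_a(z)\neq\sigma(z)$. Then the corresponding $a'$ precedes $a$, and $f(a')$ is adjacent to $f(a)$ in $X_b$. Hence $a'$ is a neighbour of $a$ in $D_\phi$, and the slot of $\phi(a)$ that holds $z$ lies in its target. By (R3), this applies to at least $rq/4$ slots. So $\phi$ is dangerous, a contradiction.
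\end{proof}

\section{Lower Bounds for Typical Patterns}\label{sec:random}
If the pattern itself is random, then much simpler auxiliary graphs suffice. We first isolate the properties of $F$ that we need.

\subsection{Stiff Patterns}
For a map $\phi\colon V(F)\to V(F)$, let $m(\phi)$ be the number of \emph{moved} vertices, that is, of vertices $a$ with $\phi(a)\neq a$. Every edge of $D_\phi$ has a moved endpoint.

\begin{definition}[Stiffness]
The graph $F$ is \emph{stiff} if it satisfies the following conditions.
\begin{itemize}
\item[(S1)] For every $\phi\neq\mathsf{id}$, the graph $D_\phi$ is not a disjoint union of cliques.
\item[(S2)] For every $\phi$, we have $e(D_\phi)\geq m(\phi)\ell/20$.
\item[(S3)] Every independent set of $F$ has size at most $3\log_2\ell$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stiff}
A uniformly random graph on $\ell$ vertices is stiff with high probability.
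\end{lemma}
\begin{proof}
Fix $\phi$ with $m=m(\phi)\geq1$. We claim that at least $m(\ell-2)/4$ of the bits $D_\phi(p)$, where $p$ is an unordered pair of vertices, are independent and uniform.

Let $\Pi$ be the set of pairs that $\phi$ does not map onto themselves. At least $m(\ell-1)/2$ pairs contain a moved vertex. Such a pair lies outside $\Pi$ only if $\phi$ swaps its two elements, and this happens for at most $m/2$ pairs. So $|\Pi|\geq m(\ell-2)/2$. The cycles of the map $p\mapsto\phi(p)$ inside $\Pi$ are disjoint and have length at least $2$. Remove one pair from each cycle. At least half of $\Pi$ remains, and it can be ordered so that $\phi(p)$ precedes $p$ whenever both remain. In this order, the bit $F(p)$ occurs in $D_\phi(p)=F(p)+F(\phi(p))$ exactly once, and it occurs in no earlier such sum. This proves the claim.

If $D_\phi$ is a disjoint union of cliques, then each clique has at most one fixed vertex. Let its representative be this vertex if it exists, and its least vertex otherwise. The graph is determined by the representatives of the moved vertices, which leaves at most $\ell^m$ possibilities. So $\phi$ violates (S1) with probability at most $\ell^m2^{-m(\ell-2)/4}$. For $\ell\geq10$, Hoeffding's bound shows that $\phi$ violates (S2) with probability at most $e^{-m(\ell-2)/32}$. At most $\ell^{2m}$ maps move exactly $m$ vertices, and summing over $m\geq1$ gives a total probability of $o(1)$.

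Finally, (S3) fails with probability at most $\ell^j2^{-j(j-1)/2}=o(1)$, where $j=\lceil3\log_2\ell\rceil$.
\end{proof}

\subsection{The Width of Stiff Patterns}
\begin{lemma}\label{lem:exact}
If $F$ is stiff, then $\wid(F)=\ell$.
\end{lemma}
\begin{proof}
Let $P_N$ be the coloured graph on $V(F)\times[N]$ in which $(u,i)$ has colour $u$, and two distinct vertices are adjacent if their second components are equal. It is a disjoint union of $N$ cliques. As $P_\ell$ has an independent transversal, $P_\ell\oplus F$ contains $F$.

Suppose that $f$ embeds $F$ into $P_{\ell-1}\oplus F$, and let $\phi=\col\circ f$. By Observation~\ref{obs:embed}, $D_\phi$ embeds into $P_{\ell-1}$, so it is a disjoint union of cliques. By (S1), $\phi=\mathsf{id}$. Then $D_\phi$ has no edges, but $P_{\ell-1}$ has no independent set of size $\ell$. So $P_{\ell-1}\oplus F$ is $F$-free.

Duplicator wins the $(\ell-1)$-pebble game on the two graphs by preserving colours and the pattern of equalities among second components. This is possible because at most $\ell-2$ other pairs are on the board when she moves, so both graphs have an unused second component. By Observation~\ref{obs:partial} and Lemma~\ref{lem:games}, $\wid(F)>\ell-1$.
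\end{proof}

\subsection{The WL-Dimension of Stiff Patterns}
We will use the parity system of Cai, F\"urer and Immerman~\cite{CFI92} on an almost complete graph. Its missing edges form a sparse graph $Q$, whose purpose is to force every copy of $F$ to respect the colours.

\begin{lemma}\label{lem:Q}
Let $F$ be stiff and let $\ell$ be sufficiently large. There is a graph $Q$ on $V(F)$ without cycles of length $3$ or $4$ that has the following property. For every $\phi\neq\mathsf{id}$ whose fibres are independent sets of $F$, some edge of $D_\phi$ is mapped by $\phi$ to an edge of $Q$.
\end{lemma}
\begin{proof}
Consider such a map $\phi$ and let $m=m(\phi)$. No edge of $D_\phi$ lies inside a fibre. Let $E_\phi$ be the set of images of the edges of $D_\phi$. By (S2) and (S3), $|E_\phi|\geq m\ell/(180\log_2^2\ell)$. Every pair in $E_\phi$ contains one of the at most $m$ images of moved vertices.

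Let $Q_0$ contain each pair independently with probability $p=\ell^{-9/10}$. The expected number of its edges in $E_\phi$ is at least $m\lambda$, where $\lambda=\ell^{1/10}/(180\log_2^2\ell)\geq4$. So $Q_0$ has at most $2m$ edges in $E_\phi$ with probability at most $e^{-m\lambda/8}$. Since $\sum_{m\geq1}\ell^{2m}e^{-m\lambda/8}=o(1)$, with high probability $Q_0$ has more than $2m(\phi)$ edges in $E_\phi$ for every such $\phi$.

Call a cycle \emph{short} if it has length $3$ or $4$. Two short cycles with a common vertex form a subgraph with $v\leq7$ vertices and at least $v+1$ edges. Such a subgraph exists with probability $O(\sum_{v\leq7}\ell^vp^{v+1})=o(1)$. Fix $Q_0$ that has the property of the previous paragraph and whose short cycles are vertex-disjoint. Obtain $Q$ by deleting all edges of short cycles. This removes at most two edges at each vertex, and hence at most $2m(\phi)$ edges of $E_\phi$.
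\end{proof}

\begin{lemma}\label{lem:wl_stiff}
If $F$ is stiff and $\ell$ is sufficiently large, then the WL-dimension of detecting $F$ is at least $\ell-3$.
\end{lemma}
\begin{proof}
Let $R$ be the complement of the graph $Q$ from Lemma~\ref{lem:Q}, and let $U\subseteq V(F)$ with $|U|\leq\ell-3$. As in~\cite{JW12}, the graph $R-U$ has an edge because $Q$ has no triangle, and all of its edges lie in one component because $Q$ has no $4$-cycle. Denote this component by $K(U)$. If $U\subseteq U'$, then $K(U')\subseteq K(U)$.

Define an affine system with unknowns $Z=E(R)$. The scope $S_u$ is the set of edges at $u$, and $C_u$ is the space of vectors of even weight. Fix a vertex $u_0$ of $K(\emptyset)$. Let $b_{u_0}$ have odd weight, and let all other shifts be $0$. We say that $\sigma\in\FF^Z$ \emph{violates} $u$ if $\sigma|_{S_u}\notin C_u+b_u$. Every edge lies in two scopes, so every $\sigma$ violates an odd number of vertices.

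\medskip\noindent{\bf Claim 1.} The system is $(\ell-3)$-consistent.

Let $\calA_U$ consist of the restrictions to $S(U)$ of those $\sigma$ that violate exactly one vertex, this vertex being in $K(U)$. The assignment $\sigma=0$ gives (K1), and (K2) holds since $K(U)$ avoids $U$. For (K3), let $U\subseteq U'$. Members of $\calA_{U'}$ restrict to members of $\calA_U$ because $K(U')\subseteq K(U)$. Conversely, suppose that $\sigma$ violates only the vertex $v$ of $K(U)$. Flip $\sigma$ along a path in $K(U)$ from $v$ to a vertex $v'$ of $K(U')$. The result violates only $v'$, and it agrees with $\sigma$ on $S(U)$.

\medskip\noindent{\bf Claim 2.} The graph $X_b\oplus F$ is $F$-free.

Suppose that $f$ embeds $F$ into $X_b\oplus F$, and let $\phi=\col\circ f$. The colour classes are independent in $X_b\oplus F$, so the fibres of $\phi$ are independent in $F$. By Observation~\ref{obs:embed}, $f$ embeds $D_\phi$ into $X_b$. Colours that are adjacent in $Q$ have disjoint scopes, so $X_b$ has no edges between them. Lemma~\ref{lem:Q} therefore gives $\phi=\mathsf{id}$. Hence the image of $f$ is an independent transversal of $X_b$. Its assignments agree on common unknowns, so they combine to a $\sigma$ that violates no vertex. This is impossible.

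\medskip
By Claim~1 and Lemma~\ref{lem:bijective}, $X_0\oplus F$ and $X_b\oplus F$ satisfy the same sentences of $\CL^{\ell-3}$. The first graph contains $F$, and by Claim~2 the second does not.
\end{proof}

\section{Main Results and Consequences}\label{sec:main}
It remains to assemble the lemmas of the previous three sections.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Exchanging adjacency and non-adjacency of distinct vertices maps $\EL^k$ to itself. So $F$ and its complement have the same existential width, and we may assume that $F$ is connected. Take $k=\ell-2s$ and $H$ from Lemma~\ref{lem:exist_main}. Let $G_1$ be the disjoint union of $F$ and $k$ copies of $H$, and let $G_2$ be the disjoint union of $k+1$ copies of $H$. Then $G_1$ contains $F$. Since $F$ is connected, $G_2$ is $F$-free.

Duplicator wins the existential $k$-pebble game from $G_1$ to $G_2$. She matches up $k$ copies of $H$ and plays the strategy of Lemma~\ref{lem:exist_main} from $F$ to the remaining copy. She also wins the game from $G_2$ to $G_1$. The pebbles occupy at most $k$ copies of $H$ at any time, so she can keep the occupied copies matched with distinct copies in $G_1$.

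By Lemma~\ref{lem:games}, the two graphs satisfy the same sentences of $\EL^k$, and hence the same Boolean combinations of them. So $\ewid(F)>\ell-2s\geq\ell-25\ell\ln\ln\ell/\ln\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix a system from Section~\ref{sec:system} that satisfies (R1) and the conclusion of Lemma~\ref{lem:nopart}. Let $G=X_0\oplus F$, $H=X_b\oplus F$ and $\gamma=\min\{\eta/(4r),1/(r+1)\}$. Both graphs have $(r+1)\ell$ vertices, and $G$ contains $F$. They satisfy the same sentences of $\CL^{\lfloor\gamma\ell\rfloor}$ by Lemmas~\ref{lem:consistent} and~\ref{lem:bijective}. The last statement of the theorem is Lemma~\ref{lem:nopart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Combine Lemmas~\ref{lem:stiff}, \ref{lem:exact} and~\ref{lem:wl_stiff}.
\end{proof}

\subsection{Local Consistency}
\begin{proof}[Proof of Corollary~\ref{cor:consistency}]
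Kolaitis and Vardi~\cite{KV00} showed that strong $k$-consistency can be established for a constraint satisfaction instance if and only if Duplicator wins the version of the existential $k$-pebble game in which she must maintain a partial solution. In our formulation the partial solutions are the partial isomorphisms from $F$ to the input graph. So the graph $H$ of Lemma~\ref{lem:exist_main} is as required.
\end{proof}

\subsection{The WL-Dimension of Detection}
\begin{proof}[Proof of Corollary~\ref{cor:wl}]
The upper bound follows from~(III). Theorem~\ref{thm:count} with $\epsilon=1$ gives constants $\gamma$ and $\ell_0$ such that the dimension is at least $\lfloor\gamma\ell\rfloor\geq\gamma\ell/2$ whenever $\ell\geq\ell_0$. The dimension is always at least $1$, so we can take $c=\min\{\gamma/2,1/\ell_0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKV20}
V.~Arvind, F.~Fuhlbr\"uck, J.~K\"obler, and O.~Verbitsky.
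On Weisfeiler-Leman invariance: Subgraph counts and related graph properties.
{\em J. Comput. Syst. Sci.}, 113:42--59, 2020.

\bibitem{ABD09}
A.~Atserias, A.~Bulatov, and A.~Dawar.
Affine systems of equations and counting infinitary logic.
{\em Theor. Comput. Sci.}, 410(18):1666--1683, 2009.

\bibitem{AD19}
A.~Atserias and A.~Dawar.
Definable inapproximability: New challenges for Duplicator.
{\em J. Log. Comput.}, 29(8):1185--1210, 2019.

\bibitem{BES80}
L.~Babai, P.~Erd\H{o}s, and S.~M. Selkow.
Random graph isomorphism.
{\em SIAM J. Comput.}, 9(3):628--635, 1980.

\bibitem{CFI92}
J.~Cai, M.~F\"urer, and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
{\em Combinatorica}, 12(4):389--410, 1992.

\bibitem{DVW19}
M.~Dalirrooyfard, T.~D. Vuong, and V.~Vassilevska Williams.
Graph pattern detection: Hardness for all induced patterns and faster non-induced cycles.
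In {\em Proc.\ STOC}, 2019.

\bibitem{FGLSS96}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
Interactive proofs and the hardness of approximating cliques.
{\em J. ACM}, 43(2):268--292, 1996.

\bibitem{Hella96}
L.~Hella.
Logical hierarchies in PTIME.
{\em Inf. Comput.}, 129(1):1--19, 1996.

\bibitem{JW12}
G.~Joret and D.~R. Wood.
Nordhaus--Gaddum for treewidth.
{\em Eur. J. Comb.}, 33(4):488--490, 2012.

\bibitem{KV95}
P.~G. Kolaitis and M.~Y. Vardi.
On the expressive power of Datalog: Tools and a case study.
{\em J. Comput. Syst. Sci.}, 51(1):110--134, 1995.

\bibitem{KV00}
P.~G. Kolaitis and M.~Y. Vardi.
A game-theoretic approach to constraint satisfaction.
In {\em Proc.\ AAAI}, 2000.

\bibitem{LB24}
M.~Lanzinger and P.~Barcel\'o.
On the power of the Weisfeiler-Leman test for graph motif parameters.
In {\em Proc.\ ICLR}, 2024. arXiv:2309.17053.

\bibitem{Libkin04}
L.~Libkin.
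{\em Elements of Finite Model Theory}.
Springer, 2004.

\bibitem{MRS21}
P.~Manurangsi, A.~Rubinstein, and T.~Schramm.
The strongish planted clique hypothesis and its consequences.
In {\em Proc.\ ITCS}, 2021.

\bibitem{Morris19}
C.~Morris, M.~Ritzert, M.~Fey, W.~L. Hamilton, J.~E. Lenssen, G.~Rattan, and M.~Grohe.
Weisfeiler and Leman go neural: Higher-order graph neural networks.
In {\em Proc.\ AAAI}, 2019.

\bibitem{NP85}
J.~Ne\v{s}et\v{r}il and S.~Poljak.
On the complexity of the subgraph problem.
{\em Comment. Math. Univ. Carolin.}, 26(2):415--419, 1985.

\bibitem{RW95}
E.~Rosen and S.~Weinstein.
Preservation theorems in finite model theory.
In {\em Logic and Computational Complexity}, volume 960 of {\em LNCS}. Springer, 1995.

\bibitem{Sch08}
G.~Schoenebeck.
Linear level Lasserre lower bounds for certain $k$-CSPs.
In {\em Proc.\ FOCS}, 2008.

\bibitem{Tul09}
M.~Tulsiani.
CSP gaps and reductions in the Lasserre hierarchy.
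In {\em Proc.\ STOC}, 2009.

\bibitem{VZ19}
O.~Verbitsky and M.~Zhukovskii.
On the first-order complexity of induced subgraph isomorphism.
{\em Log. Methods Comput. Sci.}, 15(1):25:1--25:24, 2019.

\bibitem{ZKMS21}
M.~E. Zhukovskii, E.~D. Kudryavtsev, M.~V. Makarov, and A.~S. Shlychkova.
Logical complexity of induced subgraph isomorphism for certain families of graphs.
{\em Sb. Math.}, 212(4):517--530, 2021.

\end{thebibliography}

\end{document}
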